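# Sequential topological complexity with abelian fundamental group: maximality and stable values

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give necessary and sufficient conditions for $\mathrm{TC}_s(M)=s\dim M$ when $M$ is non-orientable with abelian fundamental group, and for a large class of orientable manifolds. For cyclic groups the answer is an explicit formula. We also compute $\mathrm{TC}_s$, for all large $s$, of $\mathbb{RP}^n$ when $n\not\equiv15\pmod{16}$ and of the lens space $L^n_p$ ($p$ an odd prime) when $2p^2\nmid n+1$. In every remaining dimension we prove that the same formula fails for infinitely many $s$.

## 1. Introduction

Throughout, $n,s\ge2$, all invariants are reduced, complexes are connected, and manifolds are closed and connected. An $n$-dimensional complex $X$ satisfies $\mathrm{TC}_s(X)\le sn$.

### Previously known results

Extending the case $s=2$ of Cohen–Vandembroucq [3], Cadavid-Aguilar, Cohen, González, Hughes and Vandembroucq [1] obtained the following for an $n$-manifold $M$ with fundamental group $\pi$.

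1. If $M$ is orientable, then $\mathrm{TC}_s(M)<sn$ when $\pi=\mathbb Z_q$, when $\pi=\mathbb Z^r\times\mathbb Z_q$ with $r<n$, and when $\pi=\mathbb Z^r$ with $(s-1)r<sn$.
2. If $M$ is orientable, $\pi=\mathbb Z_2$, $\operatorname{cat}M=n$ and $n\equiv1\pmod 4$, then $\mathrm{TC}_s(M)=sn-1$ for large $s$. There is an analogue for $\pi=\mathbb Z_p$ with $p,n$ odd, whose proof needs $p\nmid\binom{n-1}{(n-1)/2}$. It builds on work of Farber–Grant [9] and Daundkar [4] on lens spaces.
3. If $M$ is non-orientable, $\pi=\mathbb Z_2$, $n=2^r-2$, and $s\le n$ is even, then $\mathrm{TC}_s(M)<sn$.

They also give an integral homological criterion for maximality, which excludes non-orientable $M$ with $s$ odd. They leave open the extension of (3) to other dimensions.

The mod 2 zero-divisor cup length $\mathrm{zcl}_s(\mathbb{RP}^n)$ was computed in [2] and by Davis [5]. For large $s$ it is $sn-2^{\nu_2(n+1)}+1$, where $\nu_p$ denotes $p$-adic valuation. This gives $\mathrm{TC}_s(\mathbb{RP}^n)=sn$ for even $n$ and large $s$. Brown–Peterson cohomology gives stronger lower bounds for small $s$: see Davis [6] and, for lens spaces with $s=2$, Minowa [12].

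### New results

Let $\mathfrak m_p\in H_n(\pi;\mathbb F_p)$ be the image of the mod $p$ fundamental class of $M$. For abelian $\pi$, give $H_*(\pi;\mathbb F_p)$ the Pontryagin product and put
$$\chi:\pi^s\to\pi^{s-1},\qquad \chi(g_1,\dots,g_s)=(g_1g_s^{-1},\dots,g_{s-1}g_s^{-1}).$$

**Theorem A.** *Let $M$ be an $n$-manifold with abelian fundamental group $\pi$. Assume one of the following:*

- *$M$ is non-orientable. In this case put $\mathcal P=\{2\}$.*
- *$M$ is orientable and the torsion subgroup of $\pi$ has squarefree exponent. In this case let $\mathcal P$ be the set of all primes.*

*Then:*

1. *$\mathrm{TC}_s(M)=sn$ if and only if $\chi_*(\mathfrak m_p^{\times s})\neq0$ for some $p\in\mathcal P$.*
2. *The set of $s$ with $\mathrm{TC}_s(M)=sn$ is empty or has the form $\{s\ge s_0\}$ with $s_0\le n+1$.*
3. *This set is nonempty if and only if, for some $p\in\mathcal P$, the class $\mathfrak m_p$ is nonzero and is annihilated by no nonzero primitive class of degree $1$ or $2$.*

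For example, an orientable $M$ with $\pi=\mathbb Z^r$, $r\ge1$, has maximal $\mathrm{TC}_s$ for large $s$ exactly when its class in $\Lambda^n\mathbb Q^r$ has no linear factor.

For $k\ge1$ put
$$\sigma(k)=\max_{i\ge1}\left\lceil\frac{2^i-1}{2^i-1-(k\bmod 2^i)}\right\rceil,$$
with $\sigma(k)=\infty$ for odd $k$. This is a form of Davis's threshold [5].

**Theorem B.** *Let $M$ be an $n$-manifold with $\pi_1M=\mathbb Z_q$. Then $\mathrm{TC}_s(M)=sn$ if and only if $M$ is non-orientable, $n$ is even, $\operatorname{cat}M=n$, and*
$$s\ge\sigma(n)\ \text{ if } q\equiv2\pmod4,\qquad s\ge\sigma(n/2)\ \text{ if }4\mid q.$$

Since $\sigma(2^r-2)=2^r-1$, this contains (3) above and shows that the bound $n+1$ in Theorem A is sharp. It also gives new exact values. For instance, $\sigma(28)=11$ and $\mathrm{zcl}_{10}(\mathbb{RP}^{28})=279$ by [5], so $\mathrm{TC}_{10}(\mathbb{RP}^{28})=279$.

Now let $p$ be a prime, with $n$ odd if $p$ is odd. Let $L=L^n_p=S^n/\mathbb Z_p$ be the standard lens space, so that $L^n_2=\mathbb{RP}^n$. Define
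$$\begin{aligned}D&=2^{\nu_2(n+1)},& D_0&=\min(D,8)&&\text{if }p=2,\\ D&=2p^{\nu_p(n+1)},& D_0&=\min(D,2p)&&\text{if $p$ is odd},\end{aligned}$$
and put $u=(n+1)/D$.

**Theorem C.**

1. *For every $s$, $\mathrm{TC}_s(L)\le sn-D_0+1$. If $X$ is a finite $n$-complex with $\pi_1X=\mathbb Z_p$ and $c$-connected universal cover, $c\ge1$, then*
$$\mathrm{TC}_s(X)\le sn-D_0+1+\left\lfloor\frac{D_0-1}{c+1}\right\rfloor.$$
2. *If $D=D_0$, then $\mathrm{TC}_s(L)=sn-D+1$ for all $s\ge u$. The same holds for every $n$-manifold with fundamental group $\mathbb Z_p$, category $n$, and $(D-1)$-connected universal cover.*
3. *If $D>D_0$, then $\mathrm{TC}_s(L)\ge sn-D+2$ for all $s\ge u$ with $su\not\equiv1\pmod p$.*

Thus, for $s\ge u$:

| Space | Condition | $\mathrm{TC}_s$ |
|---|---|---|
| $\mathbb{RP}^n$ | $n\equiv3\pmod 8$ | $sn-3$ |
| $\mathbb{RP}^n$ | $n\equiv7\pmod{16}$ | $sn-7$ |
| $L^n_p$, $p$ odd | $\nu_p(n+1)=0$ | $sn-1$ |
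| $L^n_p$, $p$ odd | $\nu_p(n+1)=1$ | $sn-2p+1$ |

In particular, $\mathrm{TC}_s(\mathbb{RP}^n)=\mathrm{zcl}_s(\mathbb{RP}^n)$ for all large $s$ **if and only if** $n\not\equiv15\pmod{16}$.

For $D_0=2,4$, the upper bound for $L$ reflects free actions of $S^1$ and $SO(3)$; compare [4]. For $D_0=8$ and $2p$ we replace the group action by a degeneration argument (Section 4).

**Corollary D.** *Let $M$ be a manifold of odd dimension $n$ with $\pi_1M=\mathbb Z_p$ and $\operatorname{cat}M=n$. If $2p\nmid n+1$, then $\mathrm{TC}_s(M)=sn-1$ for all $s\ge(n+1)/2$. If $2p\mid n+1$, then $\mathrm{TC}_s(M)\le sn-p$ for all $s$.*

This identifies exactly the dimensions in which (2) holds. It also corrects Theorem 2(2) in the introduction of the June 2025 arXiv version of [1], which is stated for all odd $n$. For example, $\mathrm{TC}_s(L^5_3)=5s-5$ for every $s$.

We do not determine the exact values when $D>D_0$. Theorem A does not cover orientable manifolds whose fundamental group has an element of order $p^2$.

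## 2. Reduction to a covering

Let $X$ be a finite $n$-complex with abelian fundamental group $\pi$. Put $G=\pi^s$ and $Q=\pi^{s-1}$. The kernel of $\chi:G\to Q$ is the diagonal $\Delta$. Hence $\widehat X=\widetilde X^s/\Delta\to X^s$ is a principal $Q$-covering. Let $f:X^s\to BQ$ classify it, and let $g_s(X)$ be its sectional category. This is the invariant $\mathrm{TC}^{\mathcal D}_s$ of [10, 13].

The evaluation fibration $PX\to X^s$ factors through $\widehat X$, so $g_s(X)\le\mathrm{TC}_s(X)$.

Let $K_k$ be the join of $k+1$ copies of $Q$. It is a $k$-dimensional, $(k-1)$-connected free $Q$-complex, on which $G$ acts through $\chi$. By Schwarz [14],
$$g_s(X)\le k\iff\text{there is a $G$-map }\widetilde X^s\to K_k.$$
In that case $f$ factors up to homotopy through a finite complex of dimension at most $k$. Therefore
$$f^*\ne0\text{ on }H^j(Q;\mathbb F_p)\quad\Longrightarrow\quad\mathrm{TC}_s(X)\ge g_s(X)\ge j.\tag{2.1}$$

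The next lemma is an analogue of Dranishnikov's bound for category [7].

**Lemma 2.1.** *If $\widetilde X$ is $c$-connected, $c\ge1$, and $g_s(X)\le k\le sn$, then*
$$\mathrm{TC}_s(X)\le\ell:=k+\left\lfloor\frac{sn-k}{c+1}\right\rfloor.$$

*Proof.* We may assume that $B=X^s$ is a polyhedron in $\mathbb R^b$. The covering is pulled back along a piecewise linear map $h:B\to K$, where $K\subset\mathbb R^a$ is a compact polyhedron of dimension at most $k$.

Fix a small $\varepsilon>0$. For $0\le i\le\ell$, choose real numbers $v_{ij},w_{ij}$ and consider these conditions on $x\in B$:
$$\mathrm{(I)}_{ij}:\ h_j(x)\in v_{ij}+\varepsilon\mathbb Z,\qquad \mathrm{(II)}_{ij}:\ x_j\in w_{ij}+\varepsilon\mathbb Z.$$
For almost every choice, no point satisfies more than $k$ conditions of type (I), or more than $sn$ conditions in total. This holds because a piecewise linear image of a polyhedron has measure zero in a Euclidean space of larger dimension.

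Let $V_i$ be the open set of points satisfying none of the conditions $\mathrm{(I)}_{ij}$ and at most $c$ of the conditions $\mathrm{(II)}_{ij}$. A point outside all $V_i$ would satisfy at least
$$k+(c+1)(\ell+1-k)>sn$$
conditions. So $V_0,\dots,V_\ell$ cover $B$.

The set $h(V_i)$ lies in a disjoint union of open cubes of side $\varepsilon$. For small $\varepsilon$, the covering therefore has a section $\lambda$ over $V_i$.

The set $V_i$ also misses the codimension $c+1$ skeleton of a cubical grid in $\mathbb R^b$. It can thus be deformed into the dual $c$-skeleton, moving points by at most $\varepsilon\sqrt b$. A neighbourhood retraction onto $B$ and cellular approximation now deform $V_i$, within $B$, into $B^{(c)}$. Lifting this homotopy deforms $\lambda$ into $\widehat X^{(c)}$.

The fibration $PX\to\widehat X$ has $(c-1)$-connected fibre $(\Omega\widetilde X)^{s-1}$, so it has a section over $\widehat X^{(c)}$. Hence $\lambda$ lifts to $PX$. ∎

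## 3. Maximality

### Proof of Theorem A(1)

We have $\chi_*(\mathfrak m_p^{\times s})=f_*[M^s]$ in mod $p$ homology. If this class is nonzero, (2.1) gives $\mathrm{TC}_s(M)=sn$.

Conversely, suppose it vanishes for all $p\in\mathcal P$. Let $O$ be the orientation $G$-module of $M^s$ and $O_\Delta$ its module of coinvariants. Let $z\in H_{sn}(Q;O_\Delta)$ be the image of the twisted fundamental class. We claim that $z=0$.

- *$M$ is non-orientable and $s$ is odd.* Then $\Delta$ acts nontrivially on $O$, so $O_\Delta=\mathbb F_2$. The claim is the hypothesis.
- *$M$ is non-orientable and $s$ is even.* Then $O_\Delta$ is $\mathbb Z$, and some element of $Q$ acts by $-1$. A central element acts trivially on group homology, so $2H_*(Q;O_\Delta)=0$. By the coefficient exact sequence, reduction mod 2 is injective.
- *$M$ is orientable.* By the Künneth theorem, $H_{sn}(Q;\mathbb Z)$ is a sum of copies of $\mathbb Z$ and of groups of prime order. The class $z$ is divisible by every prime, so it is zero.

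The only obstruction to a $G$-map $\widetilde M^s\to K_{sn-1}$ is the primary one. By naturality it equals $f^*o$ for a class $o\in H^{sn}(Q;I)$, where $I=\pi_{sn-1}(K_{sn-1})$. Its Poincaré dual lies in
$$H_0(M^s;I\otimes O)=(I\otimes O)_G=(I\otimes O_\Delta)_Q,$$
where it equals $o\cap z=0$. Hence $g_s(M)\le sn-1$. Lemma 2.1 with $c=1$ gives $\mathrm{TC}_s(M)\le sn-1$. ∎

The Berstein–Schwarz theorem [8] says that $\operatorname{cat}M=n$ exactly when the $n$th power of the Berstein class, which is pulled back from $B\pi$, is nonzero. The same duality argument, applied to $M\to B\pi$, therefore shows under the hypotheses of Theorem A that
$$\operatorname{cat}M=n\iff\mathfrak m_p\ne0\text{ for some }p\in\mathcal P.\tag{3.1}$$

### Proof of Theorem A(2) and A(3)

By part (1), it suffices to work at one prime with $\mathfrak m=\mathfrak m_p\neq0$. The algebra $A=H_*(\pi;\mathbb F_p)$ is a connected, graded-commutative Hopf algebra of finite type. Write $\delta_t:A\to A^{\otimes t}$ for the iterated coproduct and $S$ for the automorphism induced by inversion. With $t=s-1$, the definition of $\chi$ gives
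$$\chi_*(\mathfrak m^{\times s})=\mathfrak m^{\otimes t}\cdot\delta_t(S\mathfrak m).$$

Let $J$ be the annihilator of $\mathfrak m$. It is a homogeneous ideal concentrated in positive degrees. Define ideals
$$J_t=\ker\bigl(A\xrightarrow{\delta_t}A^{\otimes t}\to(A/J)^{\otimes t}\bigr),\qquad J_\infty=\bigcap_{t\ge1}J_t.$$
Multiplication by $\mathfrak m$ embeds $A/J$ in $A$. Taking tensor powers gives
$$\chi_*(\mathfrak m^{\times s})=0\iff S\mathfrak m\in J_{s-1}.\tag{3.2}$$

Applying the counit to one factor shows that $J_{t+1}\subset J_t$. If $x$ has degree $j\le t$, each multihomogeneous component of $\delta_t x$ has at most $j$ factors of positive degree. It is therefore obtained from a component of $\delta_jx$ by inserting units. Thus $J_j=J_\infty$ in degree $j$. Taking $j=n$ in (3.2) proves (2), and shows that nonvanishing for some $s$ is equivalent to $S\mathfrak m\notin J_\infty$.

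Suppose a nonzero homogeneous primitive class $a$ annihilates $\mathfrak m$. Then $a\in J_\infty$. Also $a\cdot S\mathfrak m=0$, because $Sa=-a$. Apply the algebra map
$$A\xrightarrow{\delta_2}A\otimes A\to A\otimes(A/J_\infty)$$
to this equation. The component of bidegree $(|a|,n)$ reads $a\otimes\overline{S\mathfrak m}=0$. Hence $S\mathfrak m\in J_\infty$.

Conversely, suppose $S\mathfrak m\in J_\infty$. Then $J_\infty\ne0$; choose a nonzero $a\in J_\infty$ of least degree. The identity $\delta_{2t}=(\delta_t\otimes\delta_t)\delta_2$, for large $t$, gives
$$\delta_2a\in J_\infty\otimes A+A\otimes J_\infty.$$
By minimality of its degree, $a$ is primitive. It annihilates $\mathfrak m$ since $J_\infty\subset J$.

Finally, primitives are dual to the indecomposables of $H^*(\pi;\mathbb F_p)$, and this algebra is generated in degrees 1 and 2. ∎

### Proof of Theorem B

Orientable manifolds with $\pi=\mathbb Z_q$ have $\mathrm{TC}_s<sn$ by [1, Theorem 1(2)]. So let $M$ be non-orientable; then $q$ is even.

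By Theorem A and (3.1), we may assume that $\operatorname{cat}M=n$, or equivalently $\mathfrak m_2\ne0$. The homology of $\mathbb Z_q$ with nontrivially twisted integer coefficients vanishes in odd degrees, so $n$ is even.

If $q\equiv2\pmod4$, then $H^*(\pi;\mathbb F_2)=\mathbb F_2[y]$ with $|y|=1$; put $k=n$. If $4\mid q$, the ring is $\Lambda(x)\otimes\mathbb F_2[y]$ with $|x|=1$ and $|y|=2$; put $k=n/2$. In both cases $\mathfrak m_2$ is dual to $y^k$.

The image of $\chi^*$ is generated by the classes $y_i+y_s$ and, in the second case, $x_i+x_s$. Monomials involving an $x_i$ pair trivially with $\mathfrak m_2^{\times s}$. The only pairings that can be nonzero are thus
$$\Bigl\langle\prod_{i<s}(y_i+y_s)^{k+j_i},\ \mathfrak m_2^{\times s}\Bigr\rangle=\prod_{i<s}\binom{k+j_i}{k},\qquad j_i\ge0,\quad\sum j_i=k.$$
This product is odd exactly when no $j_i$ shares a binary digit 1 with $k$. Consider the multiset containing $s-1$ copies of each power of 2 absent from the binary expansion of $k$. By Theorem A, $\mathrm{TC}_s(M)=sn$ exactly when $k$ is a subsum of this multiset.

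An integer $k\ge0$ is a subsum of a multiset of powers of 2 if and only if, for each $i\ge1$, the members smaller than $2^i$ total at least $k\bmod2^i$. Necessity follows by reducing mod $2^i$. For sufficiency, use one 1 if $k$ is odd, pair the remaining 1's, discard any leftover, and divide by 2. The inequalities persist, so induction on $k$ applies.

In our case the inequalities are
$$(s-1)\bigl(2^i-1-(k\bmod2^i)\bigr)\ge k\bmod2^i\qquad(i\ge1).$$
They say exactly that $s\ge\sigma(k)$. ∎

## 4. The upper bound in Theorem C

Let $\mathbb F=\mathbb R$ if $p=2$ and $\mathbb F=\mathbb C$ otherwise. Regard $\Gamma=\mathbb Z_p$ as a group of scalars. Let $E$ be an $\mathbb F$-inner product space of real dimension $D_0$, and put $a=(n+1)/D_0$. Then $S^n=S(E^a)$.

For the standard complex line bundle $\xi$ over a lens space, we use the classical computation [15, §2.7]
$$K^0(L_p^{2m-1})=\mathbb Z[\xi]/\bigl(\xi^p-1,(\xi-1)^m\bigr).\tag{4.1}$$

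**Lemma 4.1.** *There is a map $T_0:S(E)\to\mathrm{Isom}_{\mathbb F}(E)$ with $T_0(\gamma y)=\gamma T_0(y)$ for $\gamma\in\Gamma$. For arbitrarily large $b$, there is a map $T:S^n\to\mathrm{Isom}_{\mathbb F}(E^b)$ with the same property.*

*Proof.* Such a map amounts to a trivialization of the corresponding multiple of the standard $\mathbb F$-line bundle on the quotient. The map $T$ exists because $\widetilde{KO}(\mathbb{RP}^n)$ and $\widetilde K^0(L)$ are finite.

If $p=2$ or $D_0=2$, let $T_0(y)$ be multiplication by $y$ in $\mathbb R$, $\mathbb C$, $\mathbb H$ or $\mathbb O$.

Otherwise $E=\mathbb C^p$. In $K^0(L_p^{2p-1})$, the class $\eta=\xi-1$ satisfies $\eta^p=0$ and $(1+\eta)^p=1$. Hence $p\eta(1+\text{nilpotent})=0$, so $p\xi$ is stably trivial. It has complex rank $p$ over a complex of dimension $2p-1$, so it is trivial. ∎

For $x,y\in E$ put $x\circ y=|y|\,T_0(y/|y|)x$, and $x\circ0=0$. This continuous product satisfies $(\gamma x)\circ(\gamma'y)=\gamma\gamma'(x\circ y)$. It vanishes only if $x=0$ or $y=0$.

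**Proposition 4.2.** *Every finite $n$-complex $X$ with $\pi_1X=\Gamma$ satisfies $g_s(X)\le k:=sn-D_0+1$.*

*Proof.* There is a $\Gamma$-map $\widetilde X\to S^n$. It therefore suffices to construct a $G$-map from $P=(S^n)^s$ to $K=K_k$. Note that every free $Q$-complex of dimension at most $k$ maps equivariantly to $K$.

If $a=1$, use the map $(z_1,\dots,z_{s-1},y)\mapsto(T_0(y)^{-1}z_i)_i$ to the $k$-dimensional free $Q$-complex $(S^n)^{s-1}$.

Now assume $a\ge2$. Choose $b=a+t$ as in Lemma 4.1, with $t\ge a$, and put
$$Y=S(E^b)^{s-1}\times S^n,\qquad W=(E^t)^{s-1},\qquad \omega=\dim_{\mathbb R}W.$$
The group $G=\Gamma^s$ acts factorwise on $Y$, and on the $i$th summand of $W$ through its $i$th factor. Write points of $Y$ as $(z_1,\dots,z_{s-1},y)$, with $z_i=(v_i,w_i)\in E^a\oplus E^t$.

The space $P$ is the zero set of $(w_i)_i:Y\to W$. We first construct another map to $W$ whose zero set does map to $K$. We then transfer this property to $P$ by a stable Euler class argument (compare [16]).

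**Step 1: a degenerate zero set.** Put
$$x_i=T(y)^{-1}z_i=(x_{i1},\dots,x_{ib})\in S(E^b).$$
The map $x=(x_i)_i:Y\to S(E^b)^{s-1}$ is equivariant along $\chi:G\to Q$.

Regard $y=(y_0,\dots,y_{a-1})$ as the nonzero $E$-valued polynomial $y(\tau)=\sum_l y_l\tau^l$. It has at most $a-1$ real roots. Choose distinct real numbers $\tau_{ij}$ for $1\le i<s$ and $1\le j\le t$, and define the $G$-map
$$\phi:Y\to W,\qquad\phi_{ij}=x_{ij}\circ y(\tau_{ij}).$$

At a zero of $\phi$, at least $(s-1)t-(a-1)$ of the blocks $x_{ij}$ with $j\le t$ vanish. So $x$ sends $\phi^{-1}(0)$ into a finite union $C$ of products of coordinate spheres, each of dimension
$$D_0\bigl((s-1)a+a-1\bigr)-(s-1)=k.$$
The space $C$ is a free $Q$-subcomplex. It maps equivariantly to $K$, and so does an invariant neighbourhood of it. We obtain a $G$-map $\psi:U\to K$ on an invariant open neighbourhood $U$ of $\phi^{-1}(0)$.

**Step 2: a null-homotopy on $Y$.** Let $\Sigma K$ be the unreduced suspension, with cone points $\mathbf 0$ and $\mathbf 1$, based at $\mathbf 1$. Put $Z=S^W\wedge\Sigma K$, where $S^W=W\cup\{\infty\}$. The space $Z$ is $(\omega+k)$-connected.

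We claim that the constant map $Y\to Z$ with value $0\wedge\mathbf 0$ is $G$-homotopic to the base point. Choose an invariant function $\theta:Y\to[0,1]$, supported in $U$ and equal to 1 near $\phi^{-1}(0)$. The homotopy
$$\lambda\phi\wedge[\lambda\theta,\psi],\qquad0\le\lambda\le1,$$
joins the constant map to $\phi\wedge[\theta,\psi]$. Here the second factor means $\mathbf 0$ outside $U$. Now multiply $\phi$ by a scalar tending to infinity. This is continuous, because near $\phi^{-1}(0)$ the map already takes the base point as its value. The claim follows.

**Step 3: descent to $P$.** Let $Y'\subset Y$ be the $G$-subcomplex on which some $v_i$ vanishes. The coordinates $v_i/|v_i|$, $y$ and $w_i/|v_i|$ identify $Y\setminus Y'$ with $P\times W$. Thus $Y/Y'=P_+\wedge S^W$. Define
$$\alpha:P_+\wedge S^W\to Z,\qquad\alpha(\,\cdot\,,w)=w\wedge\mathbf 0.$$

The pullback of $\alpha$ to $Y$ is $(w_i/|v_i|)_i\wedge\mathbf 0$. Replace the denominators by $|v_i|+\lambda$, for $0\le\lambda\le1$, and then contract linearly in $W$. This is a $G$-homotopy to the constant map of Step 2. So the pullback of $\alpha$ is $G$-null-homotopic.

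Consider the exact sequence of pointed sets
$$[S^1\wedge Y'_+,Z]^G\to[Y/Y',Z]^G\to[Y_+,Z]^G.$$
Since $D_0\le n+1$, we have
$$\dim Y'+1=sn+\omega-n\le\omega+k.$$
The action on $Y'$ is free, so the first set is trivial. Hence $\alpha$ is $G$-null-homotopic.

**Step 4: desuspension.** Let $\Pi$ be the space of paths in $\Omega^WZ$ from the map $w\mapsto w\wedge\mathbf 0$ to the trivial map. A $G$-null-homotopy of $\alpha$ is a $G$-map $P\to\Pi$.

The suspension coordinate defines a $G$-map $K\to\Pi$. Nonequivariantly, this is equivalent to $K\to\Omega^{\omega+1}\Sigma^{\omega+1}K$, which is $(2k-1)$-connected by Freudenthal's theorem.

Since $a\ge2$, we have $sn\ge2D_0-1$, that is, $\dim P\le2k-1$. The action on $P$ is free, so obstruction theory lifts $P\to\Pi$, up to $G$-homotopy, to a $G$-map $P\to K$. ∎

Proposition 4.2 and Lemma 2.1 prove the assertion about $X$ in Theorem C(1). With $c=n-1$ they also prove the assertion about $L$, unless $n+1=D_0$. The next lemma treats that case, using biequivariant maps as González [11] does for $s=2$.

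**Lemma 4.3.** *If $n+1=D_0$, then $\mathrm{TC}_s(L)\le(s-1)n$.*

*Proof.* Here $n$ is odd. The map $S^n\times S^n\to S^n$ given by $(x,y)\mapsto T_0(y)^{-1}x$ has some bidegree $(1,\beta)$. Its restriction to the diagonal factors through $L$, so $p\mid1+\beta$.

As $-\beta\equiv1\pmod p$, there is a $\Gamma$-map $h:S^n\to S^n$ of degree $-\beta$: multiply the argument of one complex coordinate by $-\beta$. Put $\mu(x,y)=T_0(y)^{-1}h(x)$. Then
$$\mu(\gamma x,\gamma'y)=\gamma\gamma'^{-1}\mu(x,y),$$
and $y\mapsto\mu(-y,y)$ has degree zero.

View $\mu$ as a $\Gamma$-map from $(S^n\times S^n)/\Delta$ to $S^n$. By Hopf's theorem it is null-homotopic on $\{[-y,y]\}\cong L$. The translates of this submanifold are disjoint. By equivariant homotopy extension, we may therefore assume that $\mu(-y,y)=e$ is constant.

The maps $\mu(x_i,x_s)$, $i<s$, induce a map $L^s\to L^{s-1}$. Locally, the covering $(S^n)^{s-1}\to L^{s-1}$ has sections all of whose coordinates avoid $e$. Since $\dim L^{s-1}=(s-1)n$, every open cover has a refinement consisting of $(s-1)n+1$ families of disjoint open sets. So $L^{s-1}$ is covered by $(s-1)n+1$ open sets carrying such sections.

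Over the preimage of one of these sets, each point of $L^s$ has a lift $(x_1,\dots,x_s)$ for which $(\mu(x_i,x_s))_i$ is the value of the section. This lift is unique and continuous modulo the diagonal action, and it satisfies $x_i\ne-x_s$. The shortest geodesics between the $x_i$ and $x_s$ project to a continuous motion planner. ∎

## 5. Lower bounds

The following computation is known for $p=2$ [2].

**Lemma 5.1.** *Let $M$ be an $n$-manifold with $\pi_1M=\mathbb Z_p$ and $\operatorname{cat}M=n$. If $s\ge u$, then $f^*$ is nonzero on $H^{sn-D+1}(Q;\mathbb F_p)$.*

*Proof.* By (3.1), the classifying map compresses to a map $M\to L$ of nonzero degree mod $p$. This map is injective on mod $p$ cohomology, so it suffices to treat $L$.

Let $y$ be the polynomial generator of $H^*(\mathbb Z_p;\mathbb F_p)$. Put $N=(n+1)/|y|$ and $q=D/|y|$. Then $q$ is a power of $p$, $N=qu$, and $p\nmid u$. In $H^*(L;\mathbb F_p)$, the class $y$ is truncated by $y^N=0$. Consider
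$$\prod_{1\le i<u}(y_i-y_s)^{N+q-1}\prod_{u\le i<s}(y_i-y_s)^{N-1},$$
which lies in the image of $f^*$. By Lucas's theorem, the coefficient of $(y_1\cdots y_{s-1})^{N-1}y_s^{N-q}$ is
$$\pm\binom{N+q-1}{q}^{u-1}\equiv\pm u^{u-1}\not\equiv0\pmod p.$$

For $p=2$, this product has degree $sn-D+1$. For odd $p$, multiply it by $\prod_{i<s}(x_i-x_s)$, where $x$ is the exterior generator. The result is nonzero and has degree $sn-D+1$. ∎

**Proof of Theorem C(2) and Corollary D.** Lemma 5.1 and (2.1) give the lower bound $sn-D+1$. Under the hypotheses of C(2), it agrees with the upper bound in C(1).

For odd $n$, the condition $2p\nmid n+1$ means $D=2$, and then the connectivity hypothesis is automatic. If $2p\mid n+1$, then C(1) with $c=1$ gives $\mathrm{TC}_s(M)\le sn-D_0/2\le sn-p$. ∎

**Proof of Theorem C(3).** We show that a fibre of an optimal compression of $f$ would violate a Hopf invariant one congruence. The last step follows the method of Adams–Atiyah [17].

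Since $D>D_0$, the dimension $n$ is odd. Put
$$m=D/2,\qquad d=2m-1,\qquad k=sn-d,\qquad r=m(su-1).$$
Suppose that $\mathrm{TC}_s(L)\le k$. Then $f$ factors up to homotopy through a map $h:L^s\to K$, where $K$ is a finite simplicial complex of dimension at most $k$. By Lemma 5.1, $h^*$ is nonzero on $H^k(K;\mathbb F_p)$.

Make $h$ transverse to the barycentres of the $k$-simplices. Their preimages are Poincaré dual to classes spanning $h^*H^k(K;\mathbb F_p)$. So some component $F$ of a preimage is a closed oriented $d$-manifold with trivial normal bundle and nonzero class in $H_d(L^s;\mathbb F_p)$. This class remains nonzero in $H_d(BG;\mathbb F_p)$.

The $Q$-covering is trivial over $F$, so the $s$ projections $F\to B\Gamma$ are homotopic. Thus $F\to BG$ factors through the diagonal copy of $B\Gamma$. Cellular approximation gives a map
$$g:F\to L_p^d$$
of degree prime to $p$. Since $TL\oplus\mathbb R\cong(mu)\xi$, the bundle $TF$ is stably $(smu)\,g^*\xi$. The tangent bundle of $L^d_p$ is stably $m\xi$.

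For large $j$, embed $F$ in the total space of $r\xi\oplus\mathbb C^j$ over $L^d_p$, by a map homotopic to $g$. The normal bundle is stably $(m+r-smu)\,g^*\xi=0$, and hence trivial. The Pontryagin–Thom collapse gives a map
$$\mathrm{Th}(r\xi\oplus\mathbb C^j)\to S^{2r+2j}$$
of degree $\pm\deg g$ on a fibre sphere.

The Bott class pulls back to $\kappa U$, where $U$ is the $K$-theory Thom class and $\kappa\in K^0(L_p^d)$ has rank prime to $p$. By (4.1), the Adams operation $\psi^{p+1}$ is the identity on $K^0(L_p^d)$. Applying it to $\kappa U$ gives
$$(p+1)^{r+j}\kappa=(p+1)^j(1+\xi+\dots+\xi^p)^r\kappa.$$

Let $\zeta$ be a primitive $p$th root of unity. Send $\xi$ to $\zeta$ in $R=\mathbb Z[\zeta]/(\zeta-1)^m$. This is a local ring with residue field $\mathbb F_p$, so $\kappa$ and $p+1$ become units. Since $1+\zeta+\dots+\zeta^p=1$, we obtain $(p+1)^r=1$ in $R$. As $(p)=(\zeta-1)^{p-1}$, this means
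$$(p-1)\,\nu_p\bigl((p+1)^r-1\bigr)\ge m.\tag{5.1}$$

Write $m=p^e$. Since $su\not\equiv1\pmod p$, we have $\nu_p(r)=e$.

- For odd $p$, (5.1) reads $(p-1)(e+1)\ge p^e$. This is false, because $D>2p$ gives $e\ge2$.
- For $p=2$, it reads $e+2\ge2^e$. This is false, because $D>8$ gives $e\ge3$.

Therefore $\mathrm{TC}_s(L)\ge k+1=sn-D+2$. ∎

## References

1. N. Cadavid-Aguilar, D. Cohen, J. González, S. Hughes, L. Vandembroucq, *On the higher topological complexity of manifolds with abelian fundamental group*, J. Appl. Comput. Topol. 10 (2026); arXiv:2506.06229. Theorem numbers refer to the June 2025 arXiv version.
2. N. Cadavid-Aguilar, J. González, D. Gutiérrez, A. Guzmán-Sáenz, A. Lara, *Sequential motion planning algorithms in real projective spaces: an approach to their immersion dimension*, Forum Math. 30 (2018); see also arXiv:1609.07565.
3. D. Cohen, L. Vandembroucq, *On the topological complexity of manifolds with abelian fundamental group*, arXiv:2104.09466.
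4. N. Daundkar, *Group actions and higher topological complexity of lens spaces*, arXiv:2304.07419.
5. D. M. Davis, *A lower bound for higher topological complexity of real projective space*, arXiv:1709.04443.
6. D. M. Davis, *Bounds for higher topological complexity of real projective space implied by BP*, arXiv:1801.06006.
7. A. Dranishnikov, *An upper bound on the LS category in presence of the fundamental group*, Algebr. Geom. Topol. 19 (2019).
8. A. Dranishnikov, Yu. Rudyak, *On the Berstein–Švarc theorem in dimension 2*, Math. Proc. Cambridge Philos. Soc. 146 (2009).
9. M. Farber, M. Grant, *Robot motion planning, weights of cohomology classes, and cohomology operations*, arXiv:0706.2497.
10. M. Farber, M. Grant, G. Lupton, J. Oprea, *An upper bound for topological complexity*, arXiv:1807.03994.
11. J. González, *Topological robotics in lens spaces*, Math. Proc. Cambridge Philos. Soc. 139 (2005).
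12. Y. Minowa, *A strong lower bound for the topological complexity of lens spaces*, arXiv:2612.15373.
13. A. K. Paul, D. Sen, *An upper bound for higher topological complexity and higher strongly equivariant complexity*, arXiv:1912.05141.
14. A. S. Schwarz, *The genus of a fiber space*, Amer. Math. Soc. Transl. (2) 55 (1966).
15. M. F. Atiyah, *K-theory*, Benjamin, 1967.
16. J. Klein, B. Williams, *Homotopical intersection theory I*, Geom. Topol. 11 (2007).
17. J. F. Adams, M. F. Atiyah, *K-theory and the Hopf invariant*, Quart. J. Math. 17 (1966).
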